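\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper, total={6.3in, 9in}]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\mex}{\mathrm{mex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}{\operatorname{av}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[section]

\title{On Tur\'an's theorem with a fixed number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_r$ be graphs on a common vertex set, one for each of $r$ colors. How dense must they be to contain every $r$-edge-coloring of $K_{k+1}$? Diwan and Mubayi conjectured that for two colors and $k\ge8$ the answer is Tur\'an's density $1-1/k$. We prove that for every fixed $r\ge4$ the answer is
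$$1-\frac1k+\Theta_r\Big(\frac1{k^3}\Big).$$
The upper bound holds for every fixed $r$. In particular, the conjecture is correct up to an error $O(k^{-3})$, while its analogue for four or more colors is false.

We also let the number of colors grow, and show that the answer is $1-(1+o(1))/k$ if and only if $r=o(k)$.
\end{abstract}

\section{Introduction}
Let $G_1,\dots,G_r$ be graphs on the same $n$ vertices, and let $H$ be a graph whose edges have colors in $[r]$. A \emph{copy} of $H$ is an injection that sends each edge of color $c$ to an edge of $G_c$. We use the following parameter of Lamaison, M\"uyesser and Tait \cite{LMT}.

\begin{definition}
Let $\mex(r,n,H)$ be the largest value of $\min_c e(G_c)$ over all $G_1,\dots,G_r$ with no copy of $H$, and let $\mex(r,H)=\lim_n \mex(r,n,H)/\binom n2$. We write $\mex_r(k)$ for the maximum of $\mex(r,H)$ over all $r$-edge-colorings $H$ of $K_{k+1}$.
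\end{definition}

Taking the same Tur\'an graph in every color gives $\mex_r(k)\ge1-1/k$. Diwan and Mubayi \cite{DM} conjectured that equality holds for $r=2$ and $k\ge8$, and proved some special cases. Further partial results, and the related problem with weighted colors, can be found in \cite{MT,T}. For arbitrary $r$, applying Tur\'an's theorem to $\bigcap G_c$ gives $\mex_r(k)\le1-1/(rk)$. The colored Erd\H{o}s--Stone--Simonovits theorem of \cite{LMT} improves this to $1-(19/18-o(1))/(rk)$. The independent transversal theorem of Glock and Sudakov \cite{GS} and of Kang and Kelly \cite{KK} yields $\mex_r(k)=1-(1+o(1))/k$ for fixed $r$, as we observe in Section~\ref{sec:disc}. This still does not separate the colored threshold for $K_{k+1}$ from the ordinary threshold for a clique with $o(k)$ more vertices. In the other direction, Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v{S}\'amal \cite{rainbow} showed that a rainbow triangle needs a density strictly above $1/2$.

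Our main theorem determines how far the colored threshold can be from Tur\'an's.

\begin{theorem}[Multicolor Tur\'an theorem]\label{thm:main}
For every $r$ there is a constant $C$ such that the following holds for all $k\ge2$ and all $n$. If each of $G_1,\dots,G_r$ has more than
$$\Big(1-\frac1k+\frac C{k^3}\Big)\frac{n^2}2$$
edges, then they contain a copy of every $r$-edge-colored $K_{k+1}$. For $r\ge4$ the error term is best possible up to the value of $C$, so that $\mex_r(k)=1-1/k+\Theta_r(k^{-3})$.
\end{theorem}

The ordinary thresholds for $K_{k+1}$ and $K_{k+2}$ differ by about $k^{-2}$. Prescribing the colors thus costs only an $O_r(1/k)$ fraction of the price of one more vertex, and from four colors on this cost is really incurred. For $r\in\{2,3\}$ we do not decide whether the error term can be removed, so we do not prove the exact conjecture of Diwan and Mubayi.

We also find how many colors it takes to change the first-order term.

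\begin{theorem}\label{thm:many}
Let $r=r(k)$. Then $\mex_r(k)=1-(1+o(1))/k$ if and only if $r=o(k)$.
\end{theorem}

The upper bound in Theorem~\ref{thm:main} rests on an exchange argument. We first find about $k$ host vertices, called tokens, that are pairwise adjacent in one well-chosen color. Then we embed the vertices of $H$ one at a time, each destroying at most one token, and use the surviving tokens for the last vertices. Since tokens come in whole numbers, approximate information about degrees suffices for an exact count. Vertices with very many non-neighbors obstruct this plan. We show that they can cost more than they save only through colors whose edges are covered by boundedly many vertices of $H$. Such colors are the source of the term $k^{-3}$.

Section~\ref{sec:con} contains the construction. Sections~\ref{sec:reg} and \ref{sec:tok} prepare the upper bound, and Section~\ref{sec:up} proves it. The proof of Theorem~\ref{thm:many} is in the Discussion, together with some open problems.

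\section{Construction}\label{sec:con}
The lower bounds in both theorems come from the following statement.

\begin{proposition}\label{prop:con}
If $r,k\ge4$, then $\mex_r(k)\ge 1-\dfrac1k+\dfrac{\min(r,k)^2}{1024k^3}$.
\end{proposition}

Let $q$ be the largest even integer not exceeding $\min(r,k)/2$, so that $q\ge\min(r,k)/4$. Put $\delta=1/k-q^2/(64k^3)$.

\subsection{The graph $H$}
Take vertices $y_1,\dots,y_q$ and a set $X$ of $k+1-q$ further vertices. Split the clique on the $y_i$ into perfect matchings, and give them the colors $1,\dots,q-1$. Join $y_i$ to all of $X$ in color $q-1+i$. Give color $2q$ to all edges inside $X$. This uses $2q\le r$ colors.

\subsection{Constructing $G_1,\dots,G_r$}
We describe the missing pairs of each color as a symmetric subset of $[0,1]^2$ of measure at most $\delta$. Taking $n$ equally spaced points then gives graphs of density at least $1-\delta-o(1)$. Unused colors get complete graphs.

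Let $A_s=[0,\sqrt{1-s\delta}\,]$. For $1\le s<q$, color $s$ is missing on $A_{s-1}^2\setminus A_s^2$, which has measure $\delta$. Put $a=\sqrt{1-(q-1)\delta}$, $b=\sqrt{1-q\delta}$ and $t=a-b=\delta/(a+b)$. As $q\delta\le1/2$, we have $qt\le a$, so $A_{q-1}$ contains disjoint intervals $T_1,\dots,T_q$ of length $t$. Color $q-1+i$ is missing on $(A_{q-1}\times T_i)\cup(T_i\times A_{q-1})$, which has measure $a^2-b^2=\delta$.

Finally, split $[0,1]\setminus\bigcup T_i$ into $k-q$ parts of equal measure, and let color $2q$ be missing inside each part. Since $1-a\ge(q-1)\delta/2$,
$$1-qt=b-\frac{q\delta(1-a)}{(1+b)(a+b)}\le b-\frac{q^2\delta^2}{16}.$$
Hence $(1-qt)^2\le 1-q\delta-q^2\delta^2/32\le(k-q)\delta$, and this color is also missing on a set of measure at most $\delta$.

\subsection{Showing that there is no copy of $H$}
Suppose that there is a copy. If all the $y_i$ lie in $A_{s-1}$, then the matching of color $s$ forces them all into $A_s$. So they all lie in $A_{q-1}$, and therefore $X$ avoids every $T_i$. Two vertices of $X$ now lie in the same one of the $k-q$ parts, where color $2q$ is missing. This contradiction proves Proposition~\ref{prop:con}. \qed

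\section{Reduction to nearly regular hosts}\label{sec:reg}
Fix $r$, and suppose that the upper bound in Theorem~\ref{thm:main} fails for every $C$. Let $V$ be the vertex set of the host, and let $M_c$ be the set of ordered pairs that are not edges of $G_c$, including all pairs $(x,x)$. Put a uniform measure $\mu$ on $V$, and write $\|M\|=\mu^2(M)$ for $M\subseteq V^2$. After scaling $\mu$, we have a sequence of counterexamples with
$$\mu(V)=m=k+C_k/k,\qquad \|M_c\|\le m\ \text{ for all }c,\qquad C_k\to\infty,$$
in which $H$ is a colored $K_{k+1}$ with no copy in the host. A random map gives a copy when $m>\binom{k+1}2$, so $k\to\infty$. We may decrease $m$, and we assume $C_k\le\sqrt k$.

Vertices of $H$ are called \emph{positions}, and $c(ij)$ is the color of the edge $ij$. Elements of $V$ are called \emph{points}. Two points \emph{clash in color $c$} if they form a pair of $M_c$. Let $N_c(x)$ be the set of points that clash with $x$ in color $c$. We call $d_c(x)=\mu(N_c(x))$ a \emph{degree} of $x$; its average is at most $1$. Given a partial embedding, $x$ is \emph{blocked} at an unused position $j$ if it clashes in color $c(ij)$ with the point at some position $i$. Otherwise $x$ \emph{fits} $j$.

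Asymptotic notation refers to our sequence. We pass to subsequences without comment, so any two given nonnegative quantities satisfy $u=o(v)$ or $u=\Omega(v)$. A set of positions is \emph{linear} if it has size $\Omega(k)$. A color is \emph{frequent} if it has $\Omega(k^2)$ edges in $H$.

The integer $K\le\log k$ tends to infinity slowly in terms of all quantities that do not involve $K$. Put $\hat d_c=\min(d_c,K)$. The limit of $\frac1m\int\min(d_c,\Lambda)\,d\mu$ is a bounded increasing function of the integer $\Lambda$. So if $K$ grows slowly enough, then
\begin{equation}\label{eq:ui}
\lim_{\Lambda\to\infty}\ \limsup_k\ \frac1k\int(\hat d_c-\Lambda)_+\,d\mu=0 .
\end{equation}
In particular, the integral of $\hat d_c$ over any set of mass $o(k)$ is $o(k)$.

\subsection{Degrees and triangles}
The proof of the next lemma is a weighted relative of the semi-random arguments in \cite{GS,KK}. The idea that sparse neighborhoods create slack is familiar from graph coloring \cite{MR}.

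\begin{lemma}\label{lem:reg}
\begin{enumerate}[(a)]
\item If $c$ is frequent, then $\int|d_c-1|\,d\mu=o(k)$.
\item If $H$ has $\Omega(k^3)$ triangles with colors $a,b,c$, then $\mu(N_a(y)\triangle N_b(z))=o(1)$ for all $(y,z)\in M_c$ outside a set of mass $o(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the points with a degree above $K$; they have mass $o(k)$. Until the last paragraph, degrees and neighborhoods refer to the remaining points. Write $\av f=\frac1m\int f\,d\mu$, and abbreviate $M_{c(ij)}$ and $N_{c(ij)}$ to $M_{ij}$ and $N_{ij}$.

Order the positions as $1,\dots,k+1$, and let $J$ consist of the last $\lceil\rho k\rceil$, for a small constant $\rho$. Each position $j$ carries a function $f_j$ on the points. Initially $f_j=1$ for $j\notin J$, while for $j\in J$ we allow any $f_j$ with values in $[0,2]$ and the same integral. Put
$$a_j=\av f_j,\qquad e_{lj}=\frac1m\iint_{M_{lj}}f_l(y)f_j(z)\,d\mu\,d\mu .$$
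In step $i$, choose the image $x_i$ of $i$ with probability proportional to $f_i\mu$. For $j>i$, let $q_{ij}(y)$ be the probability that $x_i\in N_{ij}(y)$. Set $f_j=0$ on $N_{ij}(x_i)$, and multiply it by $1+q_{ij}/2$ elsewhere. Then reset to $0$ all values that exceed $K$. If every $a_i$ is positive when its turn comes, this embeds $H$.

Stop if $a_i$ is below a small positive constant at step $i$. Until then $q_{ij}=O(K^2/k)$. Ignoring resets, a step changes $a_j$, $\av f_j^2$ and $e_{lj}$ by $O(K^4/k)$. It multiplies $f_j(y)$ in expectation by $1-q_{ij}(y)/2-q_{ij}(y)^2/2$, and $f_j(y)^2$ by at most $1$. It multiplies $f_l(y)f_j(z)$ in expectation by at most $1-s/2$, where $s$ is the probability that $x_i\in N_{il}(y)\triangle N_{ij}(z)$.

Azuma's inequality now gives the following with high probability, for all positions and times. First, $\av f_j^2$ plus the total removed from it by resets grows by at most $o(1)$. Hence resets remove only $O(1/K)$ from $a_j$. Second,
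\begin{equation}\label{eq:proc}
a_j\ge1-\sum_i\frac{e_{ij}}{2ma_i}-o(1),\qquad e_{lj}\le e_{lj}^{\rm initial}-\sum_i\sigma_{ilj}+o(1).
\end{equation}
Here the sums run over the steps so far, each term is evaluated just before its step, and $\sigma_{ilj}=\frac1{2m}\iint_{M_{lj}}f_l(y)f_j(z)\,s\,d\mu\,d\mu$.

Let $b_i=\sqrt{1-i/m}$. For $i,j\notin J$ we have $e_{ij}\le1+o(1)$, so \eqref{eq:proc} and Gronwall's inequality give $a_j\ge b_i-o(1)$ after step $i$. Suppose that for a constant $\eta>0$ with $\rho<\eta^2/16$ we also have
\begin{equation}\label{eq:win}
\sum_{i\notin J}\frac{e_{ij}}{2mb_i}\le1-\eta\qquad\text{for all }j\in J.
\end{equation}
Then $a_j\ge\eta-o(1)$ for $j\in J$ when the steps in $J$ begin. Always $e_{ij}\le4+o(1)$, so $a_j$ stays above $\eta/2$ to the end, and $H$ embeds. We use this twice.

\emph{Average degrees.} Let $D_j=\frac1k\sum_{i\ne j}d_{c(ij)}$. Let $f^*_j$ be $2$ on the half of the mass where $D_j$ is smallest and $0$ on the other half, with an intermediate value at the median if necessary. Suppose that $\av(f_j^*D_j)\le1-2\eta$ for a linear set of $j$. Choose $J$ inside this set, start with $f_j=f_j^*$ for $j\in J$, and order the other positions randomly. The initial values $e_{ij}$ are bounded, so \eqref{eq:win} holds with high probability, a contradiction. Now $\av(f_j^*D_j)$ equals $\av D_j$ minus the mean deviation of $D_j$ from its median, and $\av D_j\le1$. It follows that
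\begin{equation}\label{eq:D}
\av|D_j-1|=o(1)\qquad\text{for all but $o(k)$ positions }j.
\end{equation}
Thus for each frequent $c$ we have $\av d_c=1-o(1)$, and $d_c=O(1)$ outside a set of mass $o(k)$. Delete these sets too. By \eqref{eq:ui} this does not affect what we have proved.

\emph{Triangles.} Let $a,b,c$ be as in (b). Suppose that the triples $(x,y,z)$ with $(y,z)\in M_c$ and $x\in N_a(y)\triangle N_b(z)$ have mass $\Omega(k)$. Choose $J$ among the positions $j$ that have $\Omega(k^2)$ pairs $(i,l)$ with $c(il)=a$, $c(ij)=b$ and $c(lj)=c$. Start with all $f_j=1$, and order the other positions randomly. Let $p$ be a small constant.

During the first $pk$ steps, each $f_j$ is at least $1$ on its support, and $a_j\le1+o(1)$. By Cauchy--Schwarz, the support has mass at least $ma_j^2/\av f_j^2\ge(1-p-o(1))m$. Degrees in the colors $a,b,c$ are bounded, so our triples lose only $O(pk)$ of their mass. Hence $\sigma_{ilj}=\Omega(1/k)$ whenever $i\le pk<l$ and $(i,l)$ is a pair as above. Each $j\in J$ has $\Omega(pk^2)$ such pairs with $l\notin J$. So \eqref{eq:proc} gives \eqref{eq:win} with $\eta=\Omega(p)$, independently of $\rho$. This contradiction proves (b) for the remaining points.

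\emph{Individual degrees.} For a random point, the degrees in the frequent colors converge jointly in distribution to bounded variables $\xi_c$ of mean $1$. Suppose that $H$ has $\Omega(k^3)$ triangles with colors $a,a,c$. By (b), $d_a(x)=d_c(y)+o(1)$ for almost all $(x,y)\in M_a$. Hence $\E\,\xi_a\psi(\xi_a)=\E\,\xi_a\psi(\xi_c)$ for every Lipschitz $\psi$. Taking $\psi(u)=\log(u+\ep)$ and letting $\ep\to0$, we get
$$\E\big[\xi_a\log(\xi_a/\xi_c)-\xi_a+\xi_c\big]=0 .$$
The integrand is nonnegative and vanishes only where $\xi_a=\xi_c$, so $\xi_a=\xi_c$ almost surely.

Next suppose that there are $\Omega(k^3)$ triples with $c(ji)=a$ and $c(jl)=b$. For some $c$, there are $\Omega(k^3)$ of them with $c(il)=c$. By Cauchy--Schwarz, there are $\Omega(k^4)$ pairs of these triples $(j,i,l)$, $(j,i',l)$, and a positive proportion have the same color $c'=c(ii')$. The previous paragraph gives $\xi_a=\xi_{c'}=\xi_c$. Symmetrically $\xi_b=\xi_c$. Therefore, at all but $o(k)$ positions $j$, all but $o(k)$ edges have frequent colors with one and the same $\xi$. Now \eqref{eq:D} shows that $\xi_c=1$ for every frequent $c$.

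For frequent $c$, the remaining points span mass $m-o(k)$ of $M_c$. So the deleted points meet only mass $o(k)$ of $M_c$, and both statements hold in the original host.
\end{proof}

\subsection{The reservoir}
Among all subsequences and all linear sets $R$ of positions, choose one that minimizes the number of colors occurring in $H[R]$ plus the number of colors with $\Omega(k^2)$ edges there. The colors that occur are the \emph{colors of $R$}. Those with $\Omega(k^2)$ edges in $R$ are \emph{dense}, and the others are \emph{sparse}. By minimality,
\begin{equation}\label{eq:her}
\text{\emph{every linear subset of $R$ has the same colors and the same dense colors as $R$.}}
\end{equation}
Assume that color $1$ is dense. After removing $o(k)$ positions, each position of $R$ has $o(k)$ edges of sparse colors inside $R$. Call two colors \emph{aligned} if $\|M_a\triangle M_b\|=o(k)$. This is an equivalence relation.

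\begin{lemma}\label{lem:align}
\begin{enumerate}[(a)]
\item For all but $o(k)$ positions $j$, there is a set $\A_j$ of pairwise aligned frequent colors that contains the colors of all but $o(k)$ edges from $j$ to $R$.
\item Every color of $R$ is aligned with $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there are $\Omega(k^3)$ triples $(j,v,v')$ with $v,v'\in R$, $c(jv)=a$ and $c(jv')=b$. Then for some dense $c$ there are $\Omega(k^3)$ triangles with colors $a,b,c$. By \eqref{eq:her} there are also $\Omega(k^3)$ with colors $a,a,c$. Lemma~\ref{lem:reg} shows that for almost all $(y,z)\in M_c$, both $N_b(z)$ and $N_a(z)$ differ from $N_a(y)$ by mass $o(1)$. As $d_a,d_b,d_c$ are close to $1$, the colors $a$ and $b$ are aligned. This proves (a).

If $a$ is dense, then \eqref{eq:her} gives $\Omega(k^3)$ triangles in $R$ with colors $1,1,a$. So the same argument aligns $a$ with $1$.

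Let $c$ be sparse. Since $\|M_c\|\le\|M_1\|+o(k)$, it suffices to rule out $\|M_1\setminus M_c\|=\Omega(k)$. Call a point \emph{typical} if its degrees in frequent colors are at most $1+o(1)$. By what we have proved, all but mass $o(k)$ of $M_1$ consists of pairs $(x,x')$ of typical points with
\begin{equation}\label{eq:twin}
\mu\Big(\bigcup_{a\text{ dense}}\big(N_a(x)\cup N_a(x')\big)\Big)\le1+o(1).
\end{equation}
For a large constant $C$, mass $\Omega(k)$ of these pairs lie outside $M_c$ and have all degrees at most $C$.

First embed greedily, on points with degrees at most $C$, a set of $o(k)$ positions outside which every position has $o(k)$ edges of infrequent colors. Next, for a small constant $p$, use \eqref{eq:her} to find $pk$ disjoint edges of color $c$ in $R$. Embed them one by one on pairs as above. This is possible because the blocked points have mass $O(Cpk)$.

Embed the other positions greedily on typical points, leaving $R$ to the end. We use only points whose degrees are at most a constant so large that the excluded mass is below $pk/2$. When $t$ positions are used, any position is blocked on mass at most $t+o(k)$. For a position of $R$, \eqref{eq:twin} improves this to $t-pk+o(k)$. So the greedy embedding succeeds, a contradiction.
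\end{proof}

\section{Reduction to tokens}\label{sec:tok}
We will work with sets $S$ of points called \emph{tokens}. A token put at a position is \emph{placed}, and the unplaced tokens form the \emph{pool}.

Fix a list of $O(K)$ functions $g$ with $0\le g\le r\sum_c\hat d_c$. It contains $(\hat d_c-\Lambda)_+$ for all colors $c$ and $\Lambda=0,\dots,K$. For each set $\A$ of pairwise aligned frequent colors it contains $(\min(d_\A,rK)-1)_+$, where $d_\A(y)=\mu(\bigcup_{c\in\A}N_c(y))$. At most $r$ more functions will be added in Section~\ref{sec:unb}. Call $S$ \emph{balanced} if $\sum_{y\in S}g(y)\le\int g\,d\mu+o(k)$ uniformly over the list. By \eqref{eq:ui} and Lemma~\ref{lem:reg}, a balanced set has the following properties.
\begin{enumerate}[(B1)]
\item $\sum_{y\in S}\hat d_c(y)\le m+o(k)$. For each $\ep>0$ there is $\beta>0$ such that any $\beta k$ tokens contribute at most $\ep k$ to this sum.
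\item $\sum_{y\in S}(\min(d_\A(y),rK)-1)_+=o(k)$.
\end{enumerate}

\subsection{Completing an embedding}
Let $R'\subseteq R$ be linear. To \emph{insert $x$ at $j$ with color $a$}, put $x$ at the position $j$ and discard the pool tokens that clash with $x$ in color $a$. Then move every other pool token that clashes with $x$, in a color still to be embedded, to an unused position $v\in R'$ with $c(jv)=a$. This operation preserves conditions (iii) and (iv) below. Positions waiting for an insertion are always removed from $R'$ beforehand.

\begin{lemma}\label{lem:complete}
Suppose that a set $P$ of $o(k)$ positions is embedded, and that $S$ is a balanced pool with $|P|+|S|\ge k+1$. Suppose also that
\begin{enumerate}[(i)]
\item each unused position is blocked on mass $o(k)$;
\item the tokens in $S$ have degrees at most $K$ in the colors of $H-P$;
\item no two tokens in $S$ clash in a color of $R$;
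\item each token in $S$ fits each unused position of $R'$.
\end{enumerate}
Then $H$ embeds.
\end{lemma}

\begin{proof}
We only consider clashes in colors of $H-P$. Call $j$ \emph{ordinary} if it has $o(k)$ edges of infrequent colors, it has a set $\A_j$ as in Lemma~\ref{lem:align}, and, in case $j\in R'$, we have $c(ij)\in\A_i$ for all but $o(k)$ positions $i$. All but $o(k)$ positions are ordinary.

\emph{Stage 1.} Take the unused positions $j$ that are not ordinary, one at a time. Let $a$ be the most common color from $j$ to $R'$. By (B1), the points that clash with two pool tokens in color $a$ have mass at most $m/2+o(k)$. For a large constant $C$, the points with a degree above $C$, or with more than $C$ clashes with the pool, have mass at most $m/4$. Choose $x$ outside both sets that fits $j$, and insert it with color $a$. At most one token is discarded. In total we insert $o(k)$ points and move $o(k)$ tokens, so (i) persists by (B1).

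\emph{Stage 2.} Let $R''$ be the unused part of $R'$, with $|R''|\ge\rho k$ for a constant $\rho>0$. Discard surplus tokens, so that the pool has size $k+1-t$ when $t$ positions are used. Take constants $C'\gg C\gg1/\rho$. We embed each remaining $j\notin R''$ on a point $x$ that fits $j$ and satisfies the following.
\begin{itemize}
\item It clashes with at most one pool token in the colors of $\A_j$.
\item Its degrees are at most $C$, and at most $1+o(1)$ in the frequent colors.
\item It clashes with at most $C$ pool tokens, and with none that already clashes with $C'$ points chosen in this stage.
\end{itemize}
Then we discard the token in the first condition, or any token if there is none.

Such an $x$ exists. Since $j$ is ordinary, it is blocked on mass at most $t+o(k)$. By (B2), the first condition excludes mass at most $(k+1-t)/2+o(k)$. At most $C(k+1)/C'$ tokens have $C'$ clashes, so by (B1) the other conditions exclude mass at most $\rho k/4$. What remains has mass at least $(k-t)/2-\rho k/4-o(k)>0$.

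\emph{Stage 3.} The pool now has $|R''|$ tokens. A token can be blocked at $v\in R''$ only by a point chosen in Stage 2 for a position $j$ with $c(jv)\notin\A_j$. So each token is blocked at $C'\cdot o(k)$ positions of $R''$, and at each such position $C\cdot o(k)$ tokens are blocked. Hall's theorem matches the tokens to positions that they fit. By (iii) this completes the embedding.
\end{proof}

\subsection{Choosing the tokens}
Let $\nu\le2\mu$ be a measure on $V$ with $|\nu-\mu|(V)=o(k)$. In this subsection $c$ ranges over the colors of $R$. Define
$$d(x)=\nu(N_1(x)),\qquad V'=\{x: d(x)\le3,\ \nu(N_c(x)\setminus N_1(x))\le K\text{ for all }c\}.$$
The following quantities measure the distance from a disjoint union of unit blocks:
\begin{gather*}
Q=\int\min\big((d-1)^2,|d-1|\big)\,d\nu,\qquad \Gamma_c^-=\nu^2(M_1\setminus M_c),\qquad \Gamma_c^+=\nu^2(M_c\setminus M_1),\\
\Pi=\nu^3\{(z,y,x)\in (V')^3: (z,y),(y,x)\in M_1,\ (z,x)\notin M_1\}.
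\end{gather*}
Put $\Gamma^+=\sum_c\Gamma_c^+$ and $\Theta=Q+\Pi+\sum_c\Gamma_c^-$. By Lemmas~\ref{lem:reg} and \ref{lem:align}, $\Pi$ and $\Gamma_c^\pm$ are $o(k)$, at a rate independent of $K$ and $\nu$. Also $\int|d-1|\,d\mu=o(k)$.

\begin{lemma}\label{lem:tokens}
There are constants $\beta>0$ and $w_c>0$ with $\sum_c w_c=1$, independent of $\nu$, and a random set $S$ in the support of $\nu$ with the following properties.
\begin{enumerate}[(a)]
\item $S$ is always balanced. Given any $o(k)$ tokens and any linear $R'\subseteq R$, one can place on $R'$ a set of $o(k)$ tokens that contains the given ones and every token clashing with another in a color of $R$.
\item For $g,g'\ge0$ we have $\E\sum_{y\in S}g(y)=O(\int g\,d\nu)$, and the expected sum of $g(y)g'(z)$ over distinct $y,z\in S$ is $O(\int g\,d\nu\int g'\,d\nu)$.
\item $\E|S|\ge2\nu(V)-\sum_cw_c\,\nu^2(M_c)+\beta\Theta-k^{-2}$.
\item For every $h\colon V\to[0,1]$,
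$$\E\sum_{y\in S}h(y)\ge2\int\min(2h,\sqrt h)\,d\nu-\nu^2(M_1)-O(\Gamma^+/K)-k^{-2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We refine the random-order proof of the Caro--Wei bound (see \cite{AS}). Write $N(x)=N_1(x)\cap V'$, $d'(x)=\nu(N(x))$ and $d^+=\max(d,1/4)$. Let points of $V'$ arrive in a Poisson process of intensity $\nu$ during the time interval $[0,\log^2k]$. An arrival at $x$ at time $t$ is \emph{awake} with probability $e^{-t(d^+(x)-d'(x))}$, independently of everything else.

Let $S_0$ consist of the awake arrivals $x$ with no earlier arrival in $N(x)$. Let $S^+$ consist of those with at most one. The density of $S_0$ with respect to $\nu$ is $1/d^+-O(k^{-10})$ on $V'$. An arrival at time $t$ belongs to $S^+$ with probability at most $(1+3t)e^{-t/4}$. Applying Cauchy--Schwarz for pairs, we see that $S^+$ satisfies (b). Our set $S$ will be a subset of $S^+$.

For every $d\ge0$ and $h\in[0,1]$,
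\begin{equation}\label{eq:tangent}
\frac{\one_{d\le3}}{d^+}\ge2-d+\frac13\min\big((d-1)^2,|d-1|\big),\qquad
\frac{h\one_{d\le3}}{d^+}\ge2\min(2h,\sqrt h)-d.
\end{equation}
The points outside $V'$ with $d\le3$ have $\nu$-mass at most $\Gamma^+/K$.

\emph{Extra tokens.} We add a set $S_1\subseteq S^+$, defined by one of the following rules.

The \emph{path rule} takes each awake $x$ for which there is a triple $(z,y,x)$ as in the definition of $\Pi$ that forms, in this order, the first three arrivals in $N(z)\cup N(y)\cup N(x)$. The arrival $y$ is in neither $S_0$ nor $S_1$. So $S_0\cup S_1$ has no clash in color $1$.

The \emph{rule for color $c$} takes each awake $x$ for which some $y\in S_0$ has $(x,y)\in M_1\setminus M_c$, and $y,x$ are the first two arrivals in $N(x)\cup N(y)$. Call $xy$ a \emph{marked pair}. The marked pairs are disjoint, and they are the only clashes of color $1$ in $S_0\cup S_1$. If $c$ is sparse, we omit $x$ whenever $x$ or $y$ forms a pair of $M_a\setminus M_1$ with a member of $S^+$, for some dense $a$.

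Let $\Gamma'_c$ be the $\nu^2$-mass of $M_1\setminus M_c$ inside $V'$. Then $\Gamma'_c\ge\Gamma_c^--3Q-O(\Gamma^+/K)$. The neighborhoods in the rules have bounded mass. So, for constants $\beta_1,C>0$, the expectation of $|S_1|$ is at least
$$\beta_1\Pi,\qquad\beta_1\Gamma'_c\ \ (c\text{ dense}),\qquad\beta_1\Gamma'_c-C\sum_{a\text{ dense}}\Gamma_a^+\ \ (c\text{ sparse})$$
under the respective rules. It is at most $O(\Pi+\sum_c\Gamma_c^-)$ under each of them. Use the rule with the largest expectation.

Obtain $S$ from $S_0\cup S_1$ by removing the tokens that clash with more than $K$ others in colors of $R$. By (b), the expected number removed is $O(\Gamma^+/K)$. The second inequality in \eqref{eq:tangent} now gives (d).

For (c), average the lower bounds on $\E|S_1|$, giving a small weight $\theta$ to each sparse rule. We may take $\beta_1$ small. With the first inequality in \eqref{eq:tangent}, we find that $\E|S|-2\nu(V)+\nu^2(M_1)$ is at least
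$$\beta_2\Big(Q+\Pi+\sum_{c\text{ dense}}\Gamma_c^-\Big)+\theta\beta_1\sum_{c\text{ sparse}}\Gamma_c^--Cr\theta\sum_{c\text{ dense}}\Gamma_c^+-O(\Gamma^+/K)-O(k^{-9}),$$
where $\beta_2>0$ does not depend on $\theta$. Put $w_c=2Cr\theta$ for dense $c\ne1$ and $w_c=\theta^2$ for sparse $c$, and give the remaining weight to color $1$. The terms involving $\Gamma^+_c$ total at least $-\sum_cw_c\Gamma_c^+$. Since $\Gamma_c^+=\Gamma_c^-+\nu^2(M_c)-\nu^2(M_1)$, we get (c) when $\theta$ is small.

\emph{Concentration.} Consider $|S_1|$, the number $X$ of pairs of $S^+$ in $\bigcup_cM_c\setminus M_1$, and the sums $\sum_{S_0}g$ for $g$ in our list. Cut time into intervals of length about $1/k$. Resampling one interval affects only the arrivals within three clashes of an arrival in that interval. So it changes each of these statistics by at most $(\log k)^{O(1)}$ in $L^p$, for every fixed $p$. For a function $f$ of $n$ independent variables, Burkholder's inequality gives
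$$\|f-\E f\|_p\le C_p\sqrt n\,\max_t\|f-f^{(t)}\|_p\qquad(p\ge2),$$
where $f^{(t)}$ has variable $t$ resampled. Hence, with probability $1-O(k^{-20})$, all these statistics are within $k^{0.9}$ of their means. Otherwise redefine $S=\emptyset$, which is absorbed by the terms $k^{-2}$.

Now $|S_1|+X=o(k)$ at a rate independent of $K$, so $S_1$ contributes $o(k)$ to each sum $\sum_Sg$. The density of $S_0$ with respect to $\mu$ is bounded, and it is $1+o(1)$ outside a set of mass $o(k)$. By \eqref{eq:ui}, $S$ is balanced.

\emph{Placement.} We use the embedding method of Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST}.

\begin{claim}
For fixed $K$ there is $\beta_K>0$ such that the following holds for large $k$. Let $a$ be dense. Let $F$ have at most $\beta_Kk$ vertices and maximum degree at most $K$, with a matching colored $a$ and all other edges colored $1$. Then every subset of $R$ of size at least $k/K$ contains a copy of $F$.
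\end{claim}

Indeed, let $F_q$ be $K_{2q}$ with a perfect matching colored $a$ and all other edges colored $1$. By \eqref{eq:her}, any linear subset of $R$ has $\Omega(k^3)$ triangles with colors $1,1,a$. So it has $\Omega(k^2)$ edges of color $a$ whose ends have linearly many common neighbors of color $1$ in the subset. By induction it has $\Omega(k^{2q})$ copies of $F_q$, for any fixed $q$. Take $q=2K+1$. The multicolor regularity lemma \cite{KS} gives $2q$ linear clusters that are pairwise $\ep$-regular in the colors of $F_q$, with densities bounded below independently of $\ep$. The Key Lemma of \cite{KS} embeds into these clusters any graph of maximum degree at most $K$ that has a homomorphism to $F_q$ and whose order is a small enough fraction of the cluster size. Contracting the matching of $F$ leaves maximum degree at most $2K$, so $F$ has such a homomorphism. This proves the claim.

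Apply the claim to the tokens that lie in a marked pair of a dense color, or in a pair of $M_a\setminus M_1$ with $a$ dense. There are $o(k)$ of them, at a rate independent of $K$. Marked pairs go to edges of their color, and all other clashing pairs go to edges of color $1$.

Every remaining clash is a marked pair of a sparse color, or is a clash in sparse colors only. Place the other required tokens greedily. A token clashes with at most $K$ others, so it suffices to avoid $K\cdot o(k)=o(k)$ positions that are joined to those in a sparse color. For a marked pair, \eqref{eq:her} provides an edge of its color among the allowed positions. This proves (a).
\end{proof}

\section{The upper bound}\label{sec:up}
For each color $c$, let $s_c$ be the smallest number of positions covering all edges of color $c$. Put
$$t_c=\int_{d_c>2}d_c\,d\mu,\qquad\Delta=\max_c\min(s_c,t_c).$$
We will embed $H$ whether $\Delta$ is bounded or not. This contradiction proves the upper bound in Theorem~\ref{thm:main}.

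\subsection{Bounded $\Delta$}
Let $Y$ be the union of minimum covers of the colors with $s_c=O(1)$. Then $|Y|=O(1)$, and every color of $H-Y$ has $t_c=O(1)$. Choose a linear $R'\subseteq R\setminus Y$ to which each $i\in Y$ is joined in a single color $a_i$. Put $\gamma=C_k^{-1/2}$.

Let $L_i$ be the set of points with $d_{a_i}\le2$ and all degrees at most $\gamma m$. It has mass at least $m/3$. Choose $x_i\in L_i$ uniformly and independently, and condition on the $x_i$ forming an embedding of $Y$. This event has probability $1-O(1/k)$.

Say that $y$ is \emph{alive} if it fits the positions of $R'$, and let $h(y)$ be the probability of this. Let $\nu$ have density $\min(2,h^{-1/2})$ with respect to $\mu$ on the alive points, and density $0$ elsewhere. The square of this density has expectation at most $1$ at every point. So Cauchy--Schwarz gives
\begin{equation}\label{eq:pairs}
\E\,\nu^2(M_c)\le m\qquad\text{for all }c.
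\end{equation}

Put $\ell_i(y)=\mu(N_{a_i}(y)\cap L_i)/\mu(L_i)$ and $\ell=\sum_i\ell_i$. Then $\int\ell\,d\mu\le2|Y|$ and $h\ge1-(1+O(1/k))\ell$. In particular $|\nu-\mu|(V)=O(1)$. An elementary calculation gives $2-2\min(2h,\sqrt h)\le u+u\min(u,1)$ whenever $u\geq 0$ and $h\ge1-u$. Hence
$$2m-2\E\,\nu(V)\le(1+O(1/k))\sum_{i\in Y}\int\ell_i\,(1+\min(\ell,1))\,d\mu .$$
By the symmetry of $M_{a_i}$,
\begin{align*}
\mu(L_i)\int\ell_i\,(1+\min(\ell,1))\,d\mu&\le\int_{L_i}d_{a_i}\,d\mu+\int d_{a_i}\min(\ell,1)\,d\mu\\
&\le m+O(1)-\int_{V\setminus L_i}d_{a_i}(1-\min(\ell,1))\,d\mu .
\end{align*}
The last integrand is at least $1$ outside a set of mass $O(1/\gamma)$, namely the points with $\ell>1/2$ or with a degree above $\gamma m$. So the right side is at most $\mu(L_i)+O(1/\gamma)$, and
\begin{equation}\label{eq:mass}
2\E\,\nu(V)\ge2m-|Y|-O(1/(\gamma k)).
\end{equation}

For each outcome, take $S$ from Lemma~\ref{lem:tokens}. Let $g$ be the sum of $d_c\one_{d_c>2}$ over the colors of $H-Y$. Both $\int g\,d\mu$ and $\mu(g>0)$ are $O(1)$. If $\sum_Sg>\gamma m$, discard all tokens with $g>0$. By Lemma~\ref{lem:tokens}(b), the expected number discarded is at most
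$$\frac1{\gamma m}\,\E\Big[\,|\{y\in S:g(y)>0\}|\sum_{y\in S}g(y)\Big]=O(1/(\gamma k)).$$
By \eqref{eq:pairs}, \eqref{eq:mass} and Lemma~\ref{lem:tokens}(c), the expected number left is at least
$$m-|Y|-O(1/(\gamma k))=k-|Y|+\frac{C_k-O(\sqrt{C_k})}k>k-|Y|.$$
So some outcome leaves at least $k+1-|Y|$ tokens.

Use Lemma~\ref{lem:tokens}(a) to place on $R'$ the $o(k)$ tokens that have $g>0$ or clash with another in a color of $R$. Each unused position is blocked on mass at most $(|Y|+1)\gamma m+o(k)=o(k)$. The pool tokens have degrees at most $2$ in the colors of $H-Y$. Lemma~\ref{lem:complete} now embeds $H$.

\subsection{Unbounded $\Delta$}\label{sec:unb}
We can now afford to lose $o(\Delta)$ tokens, provided that we gain more elsewhere.

Let $Y$ be the union of minimum covers of the colors with $s_c=o(\Delta)$. Embed $Y$ greedily on points whose degrees sum to at most $2r$. Delete every point that clashes with one of them in any color. This removes mass $o(\Delta)$. From now on we ignore $Y$ and these colors. Each remaining color has a matching of size $\Omega(\Delta)$ outside $Y$.

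Call a color \emph{mild} if $t_c=O(\Delta)$, and \emph{wild} otherwise. A wild color has $s_c\le\Delta$, and can exist only if $\Delta=o(k)$. Let $Z$ be the union of minimum covers of the wild colors, with $Y$ removed. Then $|Z|\le r\Delta$ and $K|Z|=o(k)$. Remove $Y\cup Z$ from $R$.

Delete the points with a degree above $K$ in a mild color, or above $m/\sqrt\Delta$ in any color. The set $V_1$ of undeleted points has mass $m-o(\Delta)$. Degrees and the sets $M_c$ still refer to all of $V$. Call a point \emph{light} if all its degrees are at most $K$, and \emph{heavy} otherwise. Let $L$ be the set of light points. A balanced set has only $o(k)$ heavy tokens, by (B1). Add the functions $y\mapsto\one_L(y)\mu(N_c(y)\cap L)$ to the list that defines balanced sets.

For $v\in R$, let $n_c(v)$ be the number of edges of color $c$ from $v$ to $Z$. Let $n_c$ be its average over $R$. Define
$$D_v(y)=\frac1m\sum_cn_c(v)\mu(N_c(y)\cap L),\qquad\lambda_c=\frac{\|M_c\cap L^2\|}m,\qquad\lambda'_c=\frac{\|M_c\cap(L\times(V\setminus L))\|}m .$$
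Let $D$ be the average of $D_v$ over $R$, and put $A=\int_{V\setminus L}D\,d\mu=\sum_cn_c\lambda'_c$. By symmetry $\lambda_c+2\lambda'_c\le1$, and so $A\le|Z|$.

\begin{lemma}\label{lem:Z}
Let $S\subseteq V_1$ be balanced, and let $o(k)$ of its tokens, including all heavy ones, be placed on a linear set $R'\subseteq R$. Some other positions may hold inserted light points, which block mass $o(k)$ in total. Suppose that the pool satisfies (iii) and (iv) of Lemma~\ref{lem:complete}. For each unused $i\in Z$, let $a_i$ be a color that joins $i$ to $\Omega(k)$ positions of $R'$.

Then the rest of $Z$ can be embedded at random so that (i)--(iv) hold afterwards, and
\begin{enumerate}[(a)]
\item the expected number of light tokens lost is at most $\sum_i\lambda_{a_i}+o(\Delta)$;
\item a heavy token $y$ placed at $v$ survives with probability at least $e^{-(1+o(1))D_v(y)}$.
\end{enumerate}
\end{lemma}

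\begin{proof}
For each $i$ in turn, choose $x$ uniformly among the points of $L\cap V_1$ that clash with no previously inserted point and with at most $K$ light tokens. These points have mass $m-o(k)$. Discard every placed token that blocks $x$ at $i$, and insert $x$ with color $a_i$.

At most $K|Z|=o(k)$ tokens are moved in total. Since $S$ is balanced, one step loses at most $\lambda_{a_i}+o(1)$ pool tokens in expectation. By (B1), it loses $o(1)$ placed light tokens in expectation. It destroys the heavy token at $v$ with conditional probability at most $(1+o(1))\mu(N_{c(iv)}(y)\cap L)/m$, which is $o(1)$. This gives (a) and (b).

Afterwards, every edge from a placed token to an unused position has a mild color. Tokens have degrees at most $K$ in these colors, so (i) follows from (B1). The other conditions are clear.
\end{proof}

By Lemma~\ref{lem:complete}, it suffices that the surviving tokens and the inserted points number at least $k+1$ together. Apply Lemma~\ref{lem:tokens} with $\nu=\mu|_{V_1}$, and put
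$$\Theta'=\Theta+\sum_{c\text{ a color of }R}\big(m-\nu^2(M_c)\big).$$
Note that $\Gamma^+=O(\Theta')$. Let $R_1$ be the set of $v\in R$ with $n_c(v)\le2rn_c$ for all $c$. By Markov's inequality $|R_1|\ge|R|/2$, and $D_v\le2rD$ for $v\in R_1$. There are three cases.

\medskip\noindent\emph{Case 1: $\Theta'=\Omega(\Delta)$ and $A=o(\Theta')$.}
Lemma~\ref{lem:tokens}(c) gives $\E|S|\ge m+\Omega(\Theta')$. Place the heavy and the clashing tokens on $R_1$, and apply Lemma~\ref{lem:Z} with each $a_i$ a most common color. In expectation we lose at most $|Z|+o(\Delta)$ light tokens. By Lemma~\ref{lem:tokens}(b), we lose $O(A)$ heavy ones. So in some outcome at least $k+1-|Z|$ tokens survive.

\medskip\noindent\emph{Case 2: $A=\Omega(\Delta)$ and $\Theta'=O(\Delta)$.}
Let $\ep$ be a small constant. Partition $R$ into boundedly many sets, on each of which every $n_c(v)$ varies by at most $\ep|Z|$. One of these sets, $R'$, is linear and such that $A$ decreases by at most $o(\Delta)$ when we average over $R'$ instead of $R$. Redefine $n_c$, $D$ and $A$ using $R'$, and place the heavy and the clashing tokens there.

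Let $a_i$ minimize $\lambda_{a_i}$ among the colors that join $i$ to at least $\ep|R'|$ positions of $R'$. Then
$$\sum_{i\in Z}\lambda_{a_i}\le\sum_cn_c\lambda_c+r\ep|Z|\le|Z|-2A+r\ep|Z| .$$
Put $h=1$ on $L$. For heavy $y$, let $h(y)$ be the minimum over $v\in R'$ of the bound in Lemma~\ref{lem:Z}(b). Then $\int-\log h\,d\nu\le A+O(\ep\Delta)$. Since $2-2\min(2h,\sqrt h)\le-\log h$, Lemma~\ref{lem:tokens}(d) gives $\E\sum_Sh\ge m-A-O(\ep\Delta)$. So the expected number of survivors is at least $m-|Z|+A-O(\ep\Delta)$. For small $\ep$ this exceeds $k+1-|Z|$.

\medskip
As $A=O(\Delta)$, only one possibility is left.

\subsection{Case 3: $A=o(\Delta)$ and $\Theta'=o(\Delta)$}
Here the colors of $R$ are almost exactly Tur\'an graphs. We will gain tokens from a color that spends part of its missing pairs on points of large degree.

\emph{Blocks.} We extract the parts of the Tur\'an graph from the set $S_0$ in the proof of Lemma~\ref{lem:tokens}, much as in the pivot method for correlation clustering \cite{ACN}. For $x\in V'$, let $n(x)=|S_0\cap N(x)|$. No two members of $S_0$ clash in color $1$, so the bound on pairs in Lemma~\ref{lem:tokens}(b) gives $\E\int n(n-1)\,d\nu=O(\Pi)$. Moreover, $V_1\setminus V'$ has mass $O(Q+\Gamma^+)$ and meets mass $O(Q+\Gamma^+)$ of $M_1\cap V_1^2$. Therefore
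$$\E\int_{V'} n\,d\nu=\int_{V'}\frac{d'}{d^+}\,d\nu-o(1)=\nu(V')-o(\Delta),\qquad\text{and so}\qquad\E\int_{V'}|n-1|\,d\nu=o(\Delta).$$
For $y\in S_0$, consider the pairs in $N(y)^2\setminus M_1$, and the pairs of $M_1$ from $N(y)$ to $V'\setminus N(y)$. Their mass, summed over $y$, has expectation $O(\Pi)$.

Fix an outcome in which these errors are $o(\Delta)$. Call the nonempty sets $\{x\in N(y):n(x)=1\}$, for $y\in S_0$, \emph{blocks}. They cover mass $m-o(\Delta)$, and $M_1\cap V_1^2$ differs from the union of the squares of the blocks by mass $o(\Delta)$. Let $b(x)\le3$ be the mass of the block containing $x$. Then $\int|b-d|\,d\nu=o(\Delta)$ over the blocks. Since $Q=o(\Delta)$, also $\int(b-1)^2\,d\nu=o(\Delta)$.

After discarding blocks of total mass $o(\Delta)$, all blocks have mass $1+o(1)$. Summing over the blocks, we then have $\sum b=m-o(\Delta)$, $\sum b^2=m-o(\Delta)$ and $\sum(b-1)^2=o(\Delta)$. Hence
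\begin{equation}\label{eq:blocks}
\text{there are $m-o(\Delta)$ blocks,}\qquad\sum_{\rm blocks}(1+2\log b)=m-o(\Delta).
\end{equation}

Let $U$ be the union of the blocks, and let $\tau=\mu/b$ on $U$. Choose a new set $S$ of tokens, one uniformly and independently from each block. With high probability, $S$ is balanced and only $o(\Delta)$ tokens clash with another in a color of $R$. We will discard those. Also $\sum_{y\in S\setminus L}D(y)=o(\Delta)$ with high probability, by Markov's inequality.

\emph{Uncovered points.} Let $K_0\le K$ tend to infinity slowly in terms of everything so far. Let $L_0$ be the set of points of $U$ with all degrees at most $K_0$. For $x\in L_0$ and a color $a$, put
$$\xi_a(x)=|S\cap L_0\cap N_a(x)|,\qquad\delta_a(x)=\E\,\xi_a(x)=\tau(N_a(x)\cap L_0).$$
Define
$$z_a=\E\,\tau\{x\in L_0:\xi_a(x)=0\},\qquad e_a=\int_{L_0}(\delta_a-1)_+\,d\tau,\qquad\kappa_a=\|M_a\setminus L_0^2\|,$$
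and let $F=\max_az_a$.

\begin{claim}\label{cl:budget}
We have $\max_at_a=O(F)$, so that $F=\Omega(\Delta)$. Also $e_a+\kappa_a\le z_a+o(F)$ for every $a$.
\end{claim}

\begin{proof}
Let $T=\max_at_a\ge\Delta$. Then $\tau(U\setminus L_0)=O(T/K_0)$. Use the inequality $b(x)b(y)\ge1+\log b(x)+\log b(y)$, together with \eqref{eq:blocks} and $\int_{L_0}(1-\delta_a)_+\,d\tau\le z_a$. This gives
$$m-\kappa_a\ge\|M_a\cap L_0^2\|\ge\int_{L_0}\delta_a(1+2\log b)\,d\tau\ge m-o(T)+(1-o(1))e_a-(1+o(1))z_a .$$
If $x\in L_0$ and $d_a(x)>2$, then $d_a(x)=O\big((\delta_a(x)-1)_++\mu(N_a(x)\setminus L_0)\big)$. Hence $t_a=O(e_a+\kappa_a)$, and both assertions follow.
\end{proof}

In particular,
\begin{equation}\label{eq:multi}
\E\int_{L_0}(\xi_a-1)_+\,d\tau\le e_a+z_a\le2z_a+o(F).
\end{equation}
So with high probability, the points with $\xi_a>K_0$ for some $a$ have mass $o(F)$.

Let $W_a$ be the $\tau$-mass of $\{x\in L_0:\xi_a(x)=0\}$. We use the Efron--Stein inequality \cite{BLM}, in the form $\operatorname{Var}W\le\sum_B\E(W-W^{(B)})_+^2$, where $W^{(B)}$ has the token of block $B$ resampled. Each resampling decreases $W_a$ by at most $2K_0$, and the expected decreases sum to at most $2K_0z_a$. So $\operatorname{Var}W_a\le4K_0^2z_a=o(F^2)$, and $W_a=z_a+o(F)$ with high probability.

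Call $a$ \emph{loose} if $z_a=\Omega(F)$. Choose a color $c$ with $z_c=F$, and a matching $\mathcal M$ of color $c$ outside $Y$ whose size is a small constant times $\Delta$. Let $R'$ be the linear set of positions of $R_1$ not covered by $\mathcal M$. For an endpoint $j$ of $\mathcal M$, let $p_j(a)$ be the proportion of color $a$ among its edges to $R'$.

Discard the tokens that clash in a color of $R$. Place the $o(k)$ remaining tokens outside $L_0$ on $R'$ by a uniformly random injection. Let $h_j$ be the $\tau$-mass of the points of $L_0$ that they block at $j$. Since $M_a$ is symmetric, Claim~\ref{cl:budget} gives
\begin{equation}\label{eq:hj}
\E h_j\le(1+o(1))\sum_ap_j(a)\frac{\kappa_a}2\le\frac12\sum_ap_j(a)z_a+o(F).
\end{equation}

\emph{Gaining tokens.} A \emph{gain} is a step that either inserts one point of $L_0$ and loses no token, or inserts two and loses at most one. We show that with probability bounded away from zero we can make $\min(\Omega(\Delta),\lfloor F/K_0^3\rfloor)$ gains.

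Call a point of $L_0$ \emph{spoiled} if it has $\xi_a>K_0$ for some $a$, or if it clashes with a point inserted or a token moved in an earlier gain. We insert only unspoiled points. Each gain then moves $O(K_0)$ tokens and spoils mass $O(K_0^2)$. So the spoiled points have mass $o(F)$ throughout.

Suppose first that for some constant $\zeta>0$ there are $\Omega(\Delta)$ endpoints $j$ with $p_j(a)\ge\zeta$ for a loose color $a$. Let $\zeta'>0$ be a much smaller constant. For each such $j$, choose $a$ maximizing $z_a$ subject to $p_j(a)\ge\zeta'$. Then $z_a=\Omega(F)$, and \eqref{eq:hj} gives $\E h_j\le0.6z_a$. By Markov's inequality, $h_j\le0.9z_a$ with probability at least $1/3$. So with probability at least $1/5$, this holds for at least a sixth of these $j$. As $W_a=z_a+o(F)$, each of them has an unspoiled point $x$ that fits it and has $\xi_a(x)=0$. Inserting $x$ with color $a$ is a gain.

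Otherwise, the loose colors have total proportion $o(1)$ at all but $o(\Delta)$ endpoints. By \eqref{eq:hj}, with high probability $h_j=o(F)$ at all but $o(\Delta)$ endpoints. For an edge $jj'$ of $\mathcal M$ avoiding these exceptions, let $(a,a')$ be the most common value of $(c(jv),c(j'v))$ for $v\in R'$. Neither color is loose, so $z_a$, $z_{a'}$, $e_a$ and $e_{a'}$ are $o(F)$. Call $y\in L_0$ \emph{good} if $\delta_a(y),\delta_{a'}(y)\le2$. For good $y$ put
$$\phi(y)=\tau^2\{(x,x')\in L_0^2\setminus M_c: x\in N_a(y),\ x'\in N_{a'}(y)\}\le4,$$
and put $\phi(y)=0$ for all other $y$.

\begin{claim}
$\int\phi\,d\tau\ge F-o(F)$.
\end{claim}

\begin{proof}
Let $S'$ be an independent copy of $S$. The points $x\in L_0$ that clash in color $c$ with no member of $S'\cap L_0$ have expected $\tau$-mass $z_c=F$. Those with $\xi_a(x)=0$ account for at most $z_a$. Each of the others lies in $N_a(y)$ for some $y\in S\cap L_0$.

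The tokens $y$ that are not good account for at most $2e_a+2e_{a'}$. The good $y$ for which $N_{a'}(y)$ misses $S'\cap L_0$ account for at most $2z_{a'}$. In the remaining case there is $x'\in S'\cap L_0\cap N_{a'}(y)$, and necessarily $(x,x')\notin M_c$. This case accounts for at most $\int\phi\,d\tau$.
\end{proof}

By Chebyshev's inequality, $\sum_S\phi\ge F/2$ with high probability. This sum measures triples $(y,x,x')$. By \eqref{eq:multi}, the triples with $\xi_a(x)\ge2$ or $\xi_{a'}(x')\ge2$ contribute $o(F)$ with high probability. Among the other triples, those with $x$ or $x'$ in a given set $X$ contribute at most $4\tau(X)$.

So there is always a triple in which $x$ and $x'$ are unspoiled, fit $j$ and $j'$, and satisfy $\xi_a(x)=\xi_{a'}(x')=1$. Put $x$ at $j$ and $x'$ at $j'$, which is allowed as $(x,x')\notin M_c$. Discard $y$ if it is still in the pool. Move all other pool tokens that clash with $x$ or $x'$ to positions $v\in R'$ with $c(jv)=a$ and $c(j'v)=a'$. This is a gain.

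\emph{The final count.} We began with $m-o(\Delta)$ tokens, at a rate independent of $K_0$, and made $\min(\Omega(\Delta),\lfloor F/K_0^3\rfloor)$ gains. Since $F=O(k)$, the gains use $o(k)$ positions and block mass $o(k)$. Finish with Lemma~\ref{lem:Z}, taking each $a_i$ to be a most common color.

If there is no wild color, then $Z=\emptyset$ and nothing more is lost. The number of gains is $\Omega(\Delta/K_0^3)$, which makes up the initial shortfall when $K_0$ grows slowly enough.

If there is a wild color, then $F/\Delta\to\infty$ by Claim~\ref{cl:budget}. So for slowly growing $K_0$ there are $\Omega(\Delta)$ gains. We have $\lambda_{a_i}\le1$, $R'\subseteq R_1$ and $\sum_{S\setminus L}D=o(\Delta)$. Hence in some outcome of Lemma~\ref{lem:Z}, the number of tokens lost exceeds the number of points inserted by at most $o(\Delta)$.

In both cases the tokens and the inserted points number at least $k+1$, and Lemma~\ref{lem:complete} embeds $H$. Together with Proposition~\ref{prop:con}, this proves Theorem~\ref{thm:main}. \qed

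\section{Discussion}\label{sec:disc}
When only the first-order term is wanted, a short argument allows many more colors. It uses the following theorem \cite{GS,KK}. For each $\ep>0$ there is $\gamma>0$ with this property. Suppose that a multipartite graph has parts of size at least $(1+\ep)D$, that the average degree in each part is at most $D$, and that each vertex has at most $\gamma D$ neighbors in any one part. Then it has an independent set meeting every part.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
If $r\ge\ep k$ for infinitely many $k$, then Proposition~\ref{prop:con} gives $\mex_r(k)\ge1-(1-\ep^2/1024)/k$ for those $k$, where we may assume $\ep\le1$.

Conversely, let $r=o(k)$, fix $\ep\in(0,1/2)$, and take $\gamma$ from the theorem above. Suppose that each $M_c$ has at most $(1-2\ep)n^2/k$ pairs. Delete the vertices that clash with more than $\gamma n/4$ vertices in some color. There are at most $4rn/(\gamma k)=o(n)$ of them. Take one copy of the $n'$ remaining vertices for each vertex of $H$. Join $x$ in copy $i$ to $y$ in copy $j$ when $(x,y)\in M_{c(ij)}$. For large $k$ the theorem applies with $D=(1-\ep)n'$. The independent set that it provides is a copy of $H$.
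\end{proof}

Our proof gives no explicit bound on the constant in Theorem~\ref{thm:main}. Proposition~\ref{prop:con} shows that it must be at least of order $r^2$, and it is natural to ask whether $\mex_r(k)=1-1/k+O(r^2/k^3)$ holds uniformly in $r$ and $k$.

The construction needs four colors, and we do not know whether $\mex_3(k)=1-1/k$ for large $k$. It also relies on colors that are covered by a few vertices of $H$. For fixed $r$, is Tur\'an's bound exact whenever each color that occurs in $H$ has a sufficiently large matching?

Finally, with no restriction on the number of colors, the largest missing density that forces every colored $K_{k+1}$ is at most $(1-c)/k$ for an absolute constant $c>0$. It would be interesting to find the correct constant. This question is a symmetric version of the density Tur\'an problem for multipartite hosts \cite{CN}, where a vertex is also confined step by step to smaller sets, as in Section~\ref{sec:con}.

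\end{document}
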